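\documentclass[reqno,11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,textwidth=16cm,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\relint}{relint}
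\DeclareMathOperator{\tr}{tr}

\title{Twisting and vanishing of Hodge vectors of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hodge vector of a lattice polytope is its local $h^*$-vector without the outer zeroes, and the polytope is thin if this vector vanishes. Kurylenko and Nill found a Cayley construction that multiplies Hodge vectors by a mixed volume. We show that the unimodular simplex underlying their construction can be replaced by any lattice polytope whose degree is at most its codegree.

We then prove two converse results. First, we characterize the thin polytopes of every dimension by linear inequalities on interior lattice points. In particular, every spanning thin polytope is trivially thin or comes from our construction. Second, a polytope whose volume is large compared with its Hodge vector projects along a line onto a thin polytope. As applications, we answer the two closing questions of Kurylenko and Nill, and we settle dimension four, the last open case of a question of Borger, Kretschmer and Nill.
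\end{abstract}

\maketitle

\section{Introduction and main results}

Let $P\subset\R^d$ be a lattice polytope of dimension $d$. Its \emph{codegree} is the least $i\ge1$ for which $iP$ has an interior lattice point, and its \emph{degree} is $\deg P=d+1-\codeg P$. Stanley \cite{Sta} attached to $P$ the \emph{local $h^*$-polynomial} $\ell^*(P;t)=\sum_i\ell^*_it^i$. Its coefficients are the Hodge numbers of weight $d-1$ in the primitive cohomology of a generic hypersurface in $(\C^*)^d$ with Newton polytope $P$, so they are nonnegative and satisfy $\ell_i^*=\ell^*_{d+1-i}$. Deleting the outer zeroes from the coefficient vector gives the \emph{Hodge vector} of $P$.

One calls $P$ \emph{thin} if $\ell^*(P;t)=0$. This happens whenever $\codeg P>\deg P$, in which case $P$ is called \emph{trivially thin}. The problem of classifying thin simplices was raised in \cite[11.4.B]{GKZ}. Thin polytopes are understood in dimension at most three \cite{BKN}, among four-dimensional simplices \cite{Kur}, and among Gorenstein polytopes \cite{BKN,KnN}. Selyanin \cite{Sel} found a further class, the $B_k$-polytopes, in connection with dual defective sets.

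Our starting point is the main theorem of Kurylenko and Nill \cite{KN}. Suppose that $P_1,\dots,P_k$ lie in a $k$-dimensional rational subspace $U$ and that $Q$ is full-dimensional. They prove that the Hodge vector of the Cayley polytope $P_1*\cdots*P_k*Q$ is $\MV(P_1,\dots,P_k)$ times that of the projection of $Q$ along $U$. They call such polytopes \emph{generalized Lawrence twists}, and they ask whether these, together with free joins and trivially thin polytopes, explain all infinite families with a fixed Hodge vector.

The face $P_1*\cdots*P_k$ projects along $U$ onto the unimodular simplex $\Delta_{k-1}$, which has codegree $k$ and degree $0$. Our first result says that only the difference of these two numbers matters.

Let $T\subset\R^n$ be an $n$-dimensional lattice polytope and let $F\subset\R^n\times\R^k$ be a lattice polytope projecting onto $T$. For a face $\tau$ of $T$, possibly empty, let $F_\tau$ be the face of $F$ above $\tau$, and let $g_\tau$ be the toric $g$-polynomial of the poset dual to $[\tau,T]$. Put
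\begin{equation}\label{eq:V}
V(F)=\sum_{\tau:\ \dim F_\tau=\dim\tau+k}(-1)^{n-\dim\tau}\,g_\tau(1)\,\Vol(F_\tau).
\end{equation}
Here $\Vol$ is the normalized volume, with $\dim\varnothing=-1$ and $\Vol(\varnothing)=1$. For $Q\subset\R^k\times\R^b$ we regard $F$ and $Q$ as subsets of $\R^n\times\R^k\times\R^b$ and write $F*Q=\conv(F\times\{1\},Q\times\{0\})$.

\begin{thm}\label{thm:A}
Assume that $0\le k\le\codeg T-\deg T$. Let $Q\subset\R^k\times\R^b$ be a full-dimensional lattice polytope, and let $R$ be its projection to $\R^b$. Then
\[\ell^*(F*Q;t)=V(F)\,t^{\codeg T}\,\ell^*(R;t).\]
The integer $V(F)$ is nonnegative, and it is zero if $k<\codeg T-\deg T$.
\end{thm}

We call $F*Q$ a \emph{$T$-twist} of $R$, and we say that the twist is \emph{degenerate} if $k<\codeg T-\deg T$. For $T=\Delta_{k-1}$, the sum \eqref{eq:V} is the inclusion--exclusion formula for the mixed volume in terms of Cayley polytopes, and we recover the theorem of \cite{KN}. The $B_k$-polytopes are degenerate $\Delta_{k-1}$-twists. The triangle $T=2\Delta_2$ already gives new families.

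For the converse, place $P$ at height one in $M=\Z^{d+1}$. An \emph{interior point} of $P$ will mean a point of $M$ in the interior of the cone over $P$. Fix a set $A\subseteq P\cap M$ containing the vertices, and let $\Lambda\subseteq M$ be the lattice it generates. A \emph{Cayley function} is a nonzero linear function $\alpha$ with $\alpha(A)\subseteq\{0,1\}$. We denote by $r(\alpha)$ the dimension of the linear span of $\{a\in A:\alpha(a)=1\}$.

\begin{thm}\label{thm:B}
The polytope $P$ is thin if and only if for every coset $\beta\in M/\Lambda$ there is a Cayley function $\alpha$ such that
\[\alpha(m)>\tfrac12\,r(\alpha)\qquad\text{for all interior points }m\in\beta\cup(-\beta).\]
\end{thm}

For a simplex, with $A$ its vertex set, this is the familiar condition that the open parallelepiped contains no lattice point. If $P$ is \emph{spanning}, meaning that $P\cap M$ generates $M$, we may take $\Lambda=M$, and there is only one coset to check.

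Our third result concerns arbitrary Hodge vectors. It is a local counterpart of the volume bound for polytopes with a given positive number of interior lattice points \cite{LZ}, and of the projection theorem for hollow polytopes \cite{NZ}.

\begin{thm}\label{thm:C}
For every $d\ge1$ there is a constant $c_d$ with the following property. If a $d$-dimensional lattice polytope satisfies $\vol(P)>c_d\,(\ell^*(P;1)+1)^d$, then its projection along some rational line is thin.
\end{thm}

For spanning polytopes, Theorems \ref{thm:B} and \ref{thm:C} show that the construction of Theorem~\ref{thm:A} is essentially exhaustive.

\begin{cor}\label{cor:span}\leavevmode
\begin{enumerate}
\item A spanning lattice polytope is thin if and only if it is trivially thin or isomorphic to a degenerate twist.
\item Fix $d$ and a Hodge vector of length at least two. Up to isomorphism, all but finitely many spanning $d$-dimensional polytopes with this Hodge vector are twists of spanning polytopes of smaller dimension.
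\end{enumerate}
\end{cor}

Part (2) may be compared with Batyrev's theorem \cite{Bat06} that, up to lattice pyramids, only finitely many polytopes share an $h^*$-polynomial. Note however that we fix the dimension.

Section~\ref{sec:prelim} collects the background and proves the ``if'' part of Theorem~\ref{thm:B}. Section~\ref{sec:twist} proves a bivariate form of Theorem~\ref{thm:A}. Section~\ref{sec:gkz} completes the proof of Theorem~\ref{thm:B} by means of hypergeometric $D$-modules, and Section~\ref{sec:large} proves Theorem~\ref{thm:C}. Corollary~\ref{cor:span} and the applications are in Section~\ref{sec:appl}.

\section{Local Ehrhart theory and Hodge--Deligne polynomials}\label{sec:prelim}

\subsection{Local $h^*$-polynomials of cosets}
We refer to \cite{KS,BKN} for the general theory. Let $\hgt$ be the last coordinate on $M$. For a face $G$ of $P$, including $\varnothing$ and $P$, let $C_G$ be the cone over $G$. Put $\cd G=d-\dim G$ and $g_G=g([G,P]^*;t)$. Then $\deg g_G<\frac12\cd G$ for $G\ne P$, and the defining recursion reads
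\begin{equation}\label{eq:rec}
\sum_{G\le G'\le P}g_{G'}(t)\,(t-1)^{\cd G-\cd G'}=t^{\cd G}g_G(1/t)=:\check g_G(t).
\end{equation}
In this section $\Lambda\subseteq M$ may be any sublattice containing the vertices of $P$. For $\beta\in M/\Lambda$ define
\[h^*_\beta(G)=(1-t)^{\dim G+1}\!\!\sum_{m\in C_G\cap\beta}\!\!t^{\hgt m},\qquad
\ell^*_\beta(G)=\sum_{G'\le G}(-1)^{\dim G-\dim G'}g([G',G]^*)\,h^*_\beta(G').\]
Summing over $\beta$ gives $h^*(G;t)$ and $\ell^*(G;t)$. By Stanley's inversion formula \cite{Sta}, we have $h^*_\beta(G)=\sum_{G'\le G}\ell^*_\beta(G')\,g([G',G])$.

\begin{lem}\label{lem:pos}
For every face $Q$ of $P$ we have, coefficientwise,
\[0\le\ell^*_\beta(P)\le\sum_{Q\le G\le P}(-1)^{\cd G}g_G\,h^*_\beta(G).\]
\end{lem}

\begin{proof}
Triangulate $P$ using only its vertices. Let $B_{\sigma,\beta}(t)$ count, by height, the points of $\beta$ in the open parallelepiped of a simplex $\sigma$. Adding vertices does not change the coset of a point. Hence the usual box decomposition gives $h^*_\beta(G)=\sum_{\sigma\subseteq G}B_{\sigma,\beta}\,h(\operatorname{link}_G\sigma)$. It follows that $\ell^*_\beta(G)$ is the sum of the $B_{\sigma,\beta}$ multiplied by relative local $h$-polynomials. These are nonnegative by \cite[Theorem~6.1]{KS}, so $\ell^*_\beta(G)\ge0$ for all $G$.

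By inversion, the right-hand sum equals $\sum_{G'\le P}\ell^*_\beta(G')\gamma_{G'}$, where
\[\gamma_{G'}=\sum_{G'\vee Q\le G\le P}(-1)^{\cd G}g([G',G])\,g_G.\]
This is the relative $g$-polynomial of the rational polytope $P/G'$ with respect to its face $(G'\vee Q)/G'$. Braden and MacPherson \cite{BM} proved that such polynomials have nonnegative coefficients. Finally, $\gamma_P=1$.
\end{proof}

\begin{lem}\label{lem:add}
Let $m\in M\cap\relint C_G$. Then one obtains an interior point of $P$ by adding to $m$ suitable $\cd G-\deg g_G$ vertices. This number is the order of $\check g_G$ at $t=0$.
\end{lem}

\begin{proof}
We may assume $G\neq P$. Triangulate the quotient polytope $P/G$ using its vertices, and let $h$ be the $h$-polynomial of the triangulation. We have $h\ge g([G,P])$ coefficientwise \cite[Section~2.2]{BKN}. By a theorem of Kalai \cite[Theorem~4.5]{Bra}, $\deg g([G,P])=\deg g_G$. The smallest interior face of the triangulation has $\cd G-\deg h$ vertices, hence at most $\cd G-\deg g_G$. Lift these to vertices of $P$ and add them to $m$.
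\end{proof}

\subsection{Cayley functions and degree bounds}
Let $\alpha\ne0$ be a linear function with values $0$ and $1$ on the vertices. Let $F$ and $Q$ be the faces on which $\alpha=1$ and $\alpha=0$, where $Q$ may be empty. Let $s_\pm$ be the minimum of $\alpha$ on the interior points in $\pm\beta$. For $j\ge0$ let $Q_j$ be the slice of $C_Q$ at height $j$. For faces $G\ge Q$ put
\[E_{G,j}(y)=\sum_{m\in(Q_j+C_{G\cap F})\cap\beta}y^{\alpha(m)}.\]
The exponents here may be fractional.

\begin{lem}\label{lem:window}
For every integer $r\ge\dim F+1$, the series
\[\Phi_j(y)=\sum_{Q\le G\le P}(-1)^{\cd G}g_G(y)\,(1-y)^{r-\cd G}E_{G,j}(y)\]
is a finite linear combination of powers $y^i$ with $s_+\le i\le r-s_-$.
\end{lem}

\begin{proof}
Consider a point $m$ occurring in the sum, and let $G$ be the smallest face containing $Q$ with $m\in C_G$. By \eqref{eq:rec}, the total contribution of $m$ is $\pm y^{\alpha(m)}(1-y)^{r-\cd G}\check g_G(y)$. Adding all vertices of $Q$ moves $m$ into $\relint C_G$ without changing $\alpha(m)$ or the coset. By Lemma~\ref{lem:add}, the contribution has order at least $s_+$.

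For the upper bound, let $E_{G,p}$ be defined like $E_{G,j}$, with $Q_j$ replaced by a point $p\in Q_j$. This series is constant on the relatively open cells of a finite polyhedral subdivision of $Q_j$. For fixed $m$, the set of all $p\in Q_j$ with $m\in p+C_{G\cap F}$ is a polytope, so it has Euler characteristic $1$ unless it is empty. Therefore $E_{G,j}$ is the sum over the cells of the series $E_{G,p}$, each with sign $(-1)^{\dim(\text{cell})}$.

Since $C_F$ and $C_G$ together span $\R^{d+1}$, we have $\dim C_{G\cap F}\le r-\cd G$. The cone $C_{G\cap F}$ is generated by points of $\Lambda$ with $\alpha=1$. So $(1-y)^{r-\cd G}E_{G,p}$ is a finite sum. Stanley reciprocity, which holds for rational cones with arbitrary apex, gives
\[E_{G,p}(1/y)=\pm\sum_{m'\in(-p+\relint C_{G\cap F})\cap(-\beta)}y^{\alpha(m')}.\]
Each such $m'$ moves into $\relint C_G$ when we add the vertices of $Q$ sufficiently often. Now $y^r\Phi_j(1/y)$ is a combination of the series $\check g_G(y)(1-y)^{r-\cd G}E_{G,p}(1/y)$. By Lemma~\ref{lem:add}, each of them has order at least $s_-$.
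\end{proof}

\begin{prop}\label{prop:if}
If $s_++s_->\dim F+1$, then $\ell^*_\beta(P)=0$.
\end{prop}

\begin{proof}
Take $r=\dim F+1$. All $\Phi_j$ vanish by Lemma~\ref{lem:window}. The right-hand side in Lemma~\ref{lem:pos} equals $(1-t)^{d+1-r}\sum_jt^j\Phi_j(t)$, so it vanishes too.
\end{proof}

Summing over $\beta$ proves the ``if'' part of Theorem~\ref{thm:B}.

\subsection{Hypersurfaces in the torus}
We write $E(Z)$ for the Hodge--Deligne polynomial in the variables $u,v$, and $q=uv$. The bivariate $h^*$-polynomial $h^*(G;u,v)$ of \cite{KS} specializes to $h^*(G;u)$ at $v=1$. It has degree at most $\dim G+1$, and its part of that degree specializes to $\ell^*(G;u)$.

Let $f,f'$ be generic Laurent polynomials on $(\C^*)^N$ with Newton polytopes $G,G'$ and zero sets $Z,Z'$. Then
\begin{align}
qE(Z)-(q-1)^N&=(-1)^{N+1}(1-q)^{N-\dim G}h^*(G;u,v),\label{eq:E1}\\
q^2E(Z\cap Z')-qE(Z)-qE(Z')+(q-1)^N&=(-1)^{N}(1-q)^{N+1-\dim G*G'}h^*(G*G';u,v).\label{eq:E2}
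\end{align}
These are the cases of one and two equations of the formula in \cite[Section~2.4]{KN}. The second follows from the first applied to $f+yf'$.

We also need explicit cohomology classes. Let $f=\sum_{a\in A}c_ax^a$, and for a linear function $\xi$ put
\[D_\xi(x^m)=\xi(m)x^m+\sum_{a\in A}\xi(a)c_a\,x^{m+a}.\]
For $m$ of height $i\ge1$, setting the last variable equal to $1$ gives a form on $(\C^*)^d\setminus Z$, namely
\[\eta_m=(i-1)!\;x^m(-f)^{-i}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}.\]

\begin{thm}[Batyrev \cite{Bat93}; see also {\cite[Sections 3--4]{KM}}]\label{thm:bat}
Let $d\ge1$ and let $f$ be nondegenerate. The map $x^m\mapsto\operatorname{Res}\eta_m$ identifies the span of the nonconstant monomials of $\C[C_P\cap M]$, modulo $\sum_\xi D_\xi\C[C_P\cap M]$, with the primitive cohomology $PH^{d-1}(Z)$. Monomials of height $i$ map to the step $\mathsf F^{d-i}$ of the Hodge filtration. The interior monomials span the lowest weight part $\mathsf W_{d-1}$.
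\end{thm}

Recall that $\dim\operatorname{Gr}_{\mathsf F}^{d-i}\mathsf W_{d-1}=\ell^*_i$.

\section{Twists by polytopes of small degree}\label{sec:twist}

We prove an identity in which $Q$ need not be full-dimensional. For $T=\Delta_{k-1}$ it is the bivariate formula of \cite[Section~3]{KN}. There, the system attached to $P_1,\dots,P_k$ cuts out finitely many points of $(\C^*)^k$. Here, finitely many points are cut out by the support of a Radon transform in the sense of Brylinski \cite{Bry}.

\begin{thm}\label{thm:biv}
Let $T$, $F$ and $k$ be as in Theorem~\ref{thm:A}, and put $s=\codeg T$. Let $Q\subset\R^k\times\R^b$ be any lattice polytope whose projection $R\subset\R^b$ has dimension $b$. Put $F_\varnothing*Q=Q$ and $\delta_\tau=\dim\tau+k+b+1-\dim(F_\tau*Q)$. Then
\begin{equation}\label{eq:main}
\sum_{\varnothing\le\tau\le T}(-1)^{n-\dim\tau}g_\tau(q)\,(1-q)^{\delta_\tau}\,h^*(F_\tau*Q;u,v)=V(F)\,q^s\,h^*(R;u,v).
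\end{equation}
Moreover $V(F)\ge0$, and $V(F)=0$ if $k<\codeg T-\deg T$.
\end{thm}

\begin{proof}
We use Saito's mixed Hodge modules \cite{Sai88,Sai90}. In Grothendieck groups, $q$ stands for $\Q(-1)$.

\emph{Step 1: a Hodge module attached to $T$.}
Let $\mathcal A\subset T$ be the image of the lattice points of $F$. Put $W=\C^{\mathcal A}$ and $N=\dim W$. Let $X$ be the projective toric variety of $T$, with orbits $O_\tau$. We normalize $IC_X$ to be $\Q$ in degree $0$ on the torus. Its cohomology sheaves on $O_\tau$ are constant, even and of Tate type, with Poincar\'e polynomial $g_\tau(q)$ \cite{DL,dCMM}. Thus the intersection cohomology of $X$ has Poincar\'e polynomial
\[h(q)=\sum_ih_iq^i=\sum_{\tau\ne\varnothing}g_\tau(q)(q-1)^{\dim\tau}.\]

The universal hypersurface $\mathcal Y\subset X\times W$ is a vector bundle over $X$. So the pullback of $IC_X$ is the intersection complex of $\mathcal Y$. Let $K$ be its direct image on $W$. The complement of $\mathcal Y$ is affine over $W$. By Artin vanishing, the restriction map
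\[IH^{n-1+i}(X)\otimes\Q_W[N]\longrightarrow{}^p\!H^i(K[n+N-1])\]
is therefore bijective for $i<0$ and injective for $i=0$. Let $\cH$ be its cokernel for $i=0$, a Hodge module on $W$. The relative hard Lefschetz theorem determines the terms with $i>0$. We obtain
\[[K]=p(q)[\Q_W]+(-1)^{n+N-1}[\cH],\]
where $p_i=h_i$ for $2i\le n-1$ and $p_i=p_{n-1-i}$. By \eqref{eq:rec} we have $h_i=h_{n-i}$ and $g_\varnothing=\sum_{i\le n/2}(h_i-h_{i-1})q^i$. Hence $qp=h-g_\varnothing$.

For a morphism $\phi\colon B\to W$, let $Z_\tau(B)\subseteq B\times O_\tau$ be the pullback of $\mathcal Y$. Proper base change now gives
\begin{equation}\label{eq:eps}
\begin{split}
\varepsilon(B)&:=g_\varnothing(q)E(B)+\sum_{\tau\ne\varnothing}g_\tau(q)\Big(qE(Z_\tau(B))-(q-1)^{\dim\tau}E(B)\Big)\\
&\phantom{:}=(-1)^{n+N-1}\,q\,E\big(H_c^\bullet(B,\phi^*\cH)\big).
\end{split}
\end{equation}

\emph{Step 2: restriction to a torus.}
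In this step $k\ge0$ is arbitrary, and $F\subset\R^{n+k}$ is the convex hull of any finite set of lattice points with image $\mathcal A$. A generic polynomial $f=\sum_{a\in\mathcal A}f_a(x)z^a$ supported on this set defines a map $\phi=(f_a)\colon(\C^*)^k\to W$. By \eqref{eq:E1}, we have $\varepsilon((\C^*)^k)=(-1)^{n+k+1}\Psi$, where
\[\Psi(u,v)=\sum_{\tau}(-1)^{n-\dim\tau}g_\tau(q)(1-q)^{\dim\tau+k-\dim F_\tau}h^*(F_\tau;u,v).\]
In particular $\Psi(1,1)=V(F)$.

Apply Lemma~\ref{lem:window} to $F*[0,1]^k$, with $\Lambda=M$, $j=0$ and $r=n+k+1$. The faces containing $[0,1]^k$ correspond to the faces of $T$, and $\Phi_0(y)=\Psi(y,1)$. Interior points project to interior points of $T$, so $s_\pm\ge s$. We conclude that
\begin{equation}\label{eq:win}
\Psi(y,1)\text{ involves only powers }y^i\text{ with }s\le i\le n+k+1-s.
\end{equation}

Let $e$ be the codimension of the support of $\cH$, and suppose that $k\le e$. Stratify $W$ so that $\cH$ is smooth along the strata. The value $\phi(x)$ depends submersively on the coefficients of $f$. Hence a generic $\phi$ meets the support only in strata of codimension $k$, and only at a finite set $\Xi\subset(\C^*)^k$. At $\xi\in\Xi$ the stalk of $\phi^*\cH$ is a nonzero rational Hodge structure $H_\xi$ in degree $k-N$. So \eqref{eq:eps} yields
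\begin{equation}\label{eq:pts}
\Psi(u,v)=q\sum_{\xi\in\Xi}E(H_\xi).
\end{equation}
This polynomial is symmetric in $u,v$ and has nonnegative coefficients.

\emph{Step 3: the support is small.}
Suppose $\cH\ne0$, and apply Step 2 with $k=e$ to the set $\mathcal A\times\{0,e_1,\dots,e_e\}$. Then $\phi$ is a generic affine-linear map, so $\Xi\neq\varnothing$ and $\Psi(y,1)\ne0$. By \eqref{eq:win}, it follows that $e\ge2s-n-1=\codeg T-\deg T$.

Thus \eqref{eq:pts} applies to the given $F$ and $k$. By \eqref{eq:win} we have $\Psi(y,1)=V(F)y^s$, and this is zero if $k<2s-n-1$. Nonnegativity and symmetry force $\Psi(u,v)=V(F)q^s$ and $V(F)\ge0$.

\emph{Step 4: adding $Q$.}
Let $Z'\subset(\C^*)^{k+b}$ be a generic hypersurface with Newton polytope $Q$. Map both varieties to $W$ through $(\C^*)^k$. We compute $q\,\varepsilon(Z')-\varepsilon((\C^*)^{k+b})$ in two ways.

By \eqref{eq:E2} for $\tau\neq\varnothing$ and \eqref{eq:E1} for $\tau=\varnothing$, it equals $(-1)^{n+k+b}$ times the left-hand side of \eqref{eq:main}. On the other hand, $\phi^*\cH$ is supported on $\Xi$, and the fibre of $Z'$ over each $\xi\in\Xi$ is a generic hypersurface with Newton polytope $R$. By \eqref{eq:eps}, \eqref{eq:pts} and \eqref{eq:E1}, the same quantity equals $(-1)^{n+k+1}\Psi\cdot(-1)^{b+1}h^*(R;u,v)$.
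\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $Q$ is full-dimensional, then all $\delta_\tau$ are zero. For $\tau\ne T$, the corresponding term of \eqref{eq:main} has degree less than $\dim(F*Q)+1=n+k+b+2$, because $2\deg g_\tau<n-\dim\tau$. If $V(F)\ne0$, then $n+k+b+2=2s+b+1$. Now compare the parts of degree $n+k+b+2$ in \eqref{eq:main}.
\end{proof}

\section{Thin polytopes via hypergeometric modules}\label{sec:gkz}

From now on $\Lambda$ is generated by $A$. Theorem~\ref{thm:B} is obvious for a point, so let $d\ge1$. We write $\ker A$ for the space of complex linear relations among the points of $A$. General facts on $D$-modules can be found in \cite{HTT}.

\subsection{The module generated by the interior points}
Let $D$ be the Weyl algebra of $\C^A$, with generators $c_a,\partial_a$. For $m\in M$, $a\in A$ and linear $\xi$, consider the relations
\begin{equation}\label{eq:gkz}
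\partial_a\omega_m=\omega_{m+a},\qquad\sum_{a\in A}\xi(a)c_a\partial_a\,\omega_m=-\xi(m)\,\omega_m.
\end{equation}
This is the better behaved GKZ system of Borisov and Horja \cite{BH}. Let $\cL_\beta$ be the $D$-module with generators $\omega_m$, $m\in\beta$, and relations \eqref{eq:gkz}. It is the quotient of $\bigoplus_{m\in\beta}\C[c]x^m$ by the images of the $D_\xi$. Define $\cL_\beta^\circ$ in the same way, using only the interior points $m\in\beta$. Inverting all $\partial_a$ turns $\cL^\circ_\beta$ into $\cL_\beta$.

Let $\cH_\beta$ be the image of $\cL^\circ_\beta\to\cL_\beta$, and let $S_\beta\subseteq\C^A$ be its support. Modules of this kind are studied in \cite{RS,RW}.

The module $\cH_\beta$ is spanned over $\C[c]$ by the $\omega_m$ with $m$ interior. Theorem~\ref{thm:bat}, applied to coefficients that are algebraically independent over $\Q$, therefore gives
\begin{equation}\label{eq:rank}
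\sum_\beta\dim_{\C(c)}\big(\C(c)\otimes_{\C[c]}\cH_\beta\big)\le\ell^*(P;1).
\end{equation}
For such coefficients it also shows that $\operatorname{Res}\eta_m\neq0$ whenever $m$ is interior and $\omega_m\in\cH_\beta$ is not a torsion element.

The next lemma uses the standard method for contiguity relations, compare \cite{SST}.

\begin{lem}\label{lem:gen}
The module $\cL^\circ_\beta$ is generated by each single $\omega_m$.
\end{lem}

\begin{proof}
Let $m,m'\in\beta$ be interior points, and put $\theta_a=c_a\partial_a$. We show that the ideal $J=\{p\in\C[\theta]:p\,\omega_m\in D\omega_{m'}\}$ has no zero.

Let $\mu\in\Z^A$ satisfy $\sum\mu_aa=m'-m$, and write $\mu=\mu^+-\mu^-$ with nonnegative parts of disjoint support. Then $\partial^{\mu^+}\omega_m=\partial^{\mu^-}\omega_{m'}$. Hence $J$ contains
\[p_\mu=c^{\mu^+}\partial^{\mu^+}=\prod_a\theta_a(\theta_a-1)\cdots(\theta_a-\mu_a^++1).\]
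By \eqref{eq:gkz}, any zero $\theta\in\C^A$ of $J$ satisfies $\sum\theta_aa=-m$. Let $A_0$ be the set of all $a$ with $\theta_a\in\Z_{\ge0}$. As $m$ is interior, we can write $m=\sum\rho_aa$ with all $\rho_a>0$. Then $\rho+\operatorname{Re}\theta$ is a real relation that is positive on $A_0$. So there is also an integral relation that is positive on $A_0$. Subtracting a large multiple of it from $\mu$, we achieve $\mu_a\le0$ on $A_0$. Then $p_\mu(\theta)\ne0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:simple}
The module $\cH_\beta$ is simple, and it is the only nonzero semisimple quotient of $\cL^\circ_\beta$. Its support $S_\beta$ is an irreducible cone containing $\ker A$, and $S_\beta=S_{-\beta}$.
\end{lem}

\begin{proof}
Use the Fourier transform $y_a=\partial_a$, $c_a=-\partial/\partial y_a$. It turns $\cL_\beta$ into the direct image of the rank one Kummer connection given by $\beta$ on the torus $O=\{(x^a)_{a\in A}\}\subset\C^A$, see \cite{SW}. As $O$ is closed in $(\C^*)^A$, Kashiwara's equivalence shows that $\cL_\beta$ is simple over $D[\partial^{-1}]$.

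Consider a submodule of $\cL^\circ_\beta$ or of $\cL_\beta$ whose localization is nonzero. It contains some $\partial^\mu\omega_m$ with $m$ interior, and hence all interior generators by Lemma~\ref{lem:gen}. It follows that $\cH_\beta$ is the unique simple submodule of $\cL_\beta$, and that the kernel of $\cL_\beta^\circ\to\cH_\beta$ contains every proper submodule of $\cL_\beta^\circ$.

In particular, $\cH_\beta$ is the Fourier transform of the minimal extension of the Kummer connection. Its holonomic dual is thus $\cH_{-\beta}$, up to the substitution $c\mapsto-c$. The support is irreducible by simplicity, and it is a cone by \eqref{eq:gkz} for $\xi=\hgt$. Duality preserves supports, so $S_\beta=S_{-\beta}$.

Finally, let $p(c)$ be a homogeneous polynomial vanishing on $S_\beta$. A power of $p(-\partial/\partial y)$ kills the generator $\omega_m$. So its symbol vanishes on the conormal space of $O$ at $(1,\dots,1)$, which is $\ker A$.
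\end{proof}

\subsection{A proper support yields a Cayley function}
The first half of the next proof is related to the fact that dual defective sets are Cayley sums \cite{Est,FI}. The second half is a direct version of the computation of orders in microlocal analysis \cite{SKKO}.

\begin{prop}\label{prop:key}
Suppose that $S_\beta$ has codimension $e\ge1$. Then there is a Cayley function $\alpha$ such that
\[\alpha(m)\in\frac{r(\alpha)+e}{2}+\Z_{\ge0}\qquad\text{for all interior points }m\in\beta\cup(-\beta).\]
\end{prop}

\begin{proof}
Put $S=S_\beta$ and $\mathbb K=\C(S)$. Split the coordinates as $c=(w,z)$, where $w$ is a transcendence basis of $\mathbb K$ and $z=(z_1,\dots,z_e)$. On $S$ we have $z_j=\psi_j(w)$, with algebraic functions $\psi_j$ that are homogeneous of degree one. Put $\Theta=-\sum_j\lambda_j\psi_j$, with new variables $\lambda_j$. Subscripts on $\Theta$ denote derivatives with respect to the $w_i$.

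By Kashiwara's equivalence, the localization of $\cH_\beta$ at the generic point of $S$ is $\mathcal V[\lambda_1,\dots,\lambda_e]$, where $\mathcal V$ is a $\mathbb K$-vector space with an integrable connection $\nabla$. The action is given by
\[\partial_{z_j}=\lambda_j,\qquad z_j=\psi_j-\frac{\partial}{\partial\lambda_j},\qquad\partial_{w_i}=\nabla_i+\Theta_i.\]
Put $y=((\Theta_i)_i,\lambda)$. Then $(c,y)$, with $c=(w,\psi)$, is the generic point of the conormal variety of $S$.

Fix an interior point $m\in\beta$. Since $\omega_m$ generates $\cH_\beta$, it is nonzero in $\mathcal V[\lambda]$. Let $\sigma$ be its top degree part in $\lambda$, and let $l\ge0$ be the degree of $\sigma$.

\emph{Step 1: the conormal variety.}
Every $p(\partial)$ with $p$ in the toric ideal of $A$ kills $\omega_m$. Taking top degree parts gives $p(y)=0$. So $y$ lies in the orbit $O_F\subset\C^A$ of a face $F$ of $P$, and $F\neq\varnothing$ because $\lambda\ne0$. Likewise, the second relation in \eqref{eq:gkz} gives $\sum_ac_ay_aa=0$.

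The set of pairs $(c,y)$ with $y\in O_F$ and $\sum_a c_ay_aa=0$ is a vector bundle over $O_F$ of total dimension $|A|$. Its closure is therefore the conormal variety of $S$. In particular, $F$ depends only on $S$, and $y$ is the generic point of $O_F$.

\emph{Step 2: $F$ is cut out by a Cayley function.}
Let $L=\{c\in\C^A:\sum_{a\in F}c_aa=0\}$. By Step 1, $S$ is the closure of the union of the translates of $L$ under the torus $O$. So a general $c\in L$ is a smooth point of $S$, and the indicator vector $1_F\in O_F$ is conormal to $S$ at $c$.

The variety $S$ is invariant under translation by $\C^{A\setminus F}$, and it contains $\ker A$ by Lemma~\ref{lem:simple}. Thus it contains the linear space $\ker A+\C^{A\setminus F}$, which contains $L$. This linear space is then tangent to $S$ at $c$, so $1_F$ is orthogonal to $\ker A$. This means that $1_F$ extends to a linear function $\alpha$. It is a Cayley function with $r:=r(\alpha)=\dim O_F$.

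\emph{Step 3: the value $\alpha(m)$.}
As $y_a=0$ for $a\notin F$, the corresponding $c_a$ are among the $w_i$, and $\Theta$ does not depend on them. From now on $i,j$ run only over those $w$-coordinates that belong to $F$. Since $\sum_iw_i\Theta_i=\Theta$, the operator $\sum_{a\in F}c_a\partial_a$ acts as $\sum_iw_i\nabla_i-\sum_{\nu=1}^e\frac{\partial}{\partial\lambda_\nu}\lambda_\nu$. So \eqref{eq:gkz} for $\xi=\alpha$ gives
\begin{equation}\label{eq:euler}
\sum_iw_i\nabla_i\sigma=(l+e-\alpha(m))\,\sigma.
\end{equation}

Let $p$ be a homogeneous element of the toric ideal of $A\cap F$. Write $p_i,p_{ij}$ for its derivatives with respect to the variables dual to the $w_i$. Since $p(y)=0$, the part of degree $l+\deg p-1$ of the equation $p(\partial)\omega_m=0$ is
\begin{equation}\label{eq:transport}
\sum_ip_i(y)\nabla_i\sigma+\frac12\sum_{i,j}p_{ij}(y)\Theta_{ij}\,\sigma=0.
\end{equation}
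Differentiating $p(y)=0$ twice with respect to $w$, we also get
\begin{equation}\label{eq:second}
\Theta''\,(p_{ij}(y))\,\Theta''+\sum_ip_i(y)\frac{\partial\Theta''}{\partial w_i}=0,\qquad\text{where }\Theta''=(\Theta_{ij}).
\end{equation}

The vector $(c_a)_{a\in F}$ is conormal to $O_F$ at $y$. So it is a $\mathbb K(\lambda)$-linear combination of gradients $dp(y)$ of such polynomials $p$. Let $\Pi$ be the same combination of the matrices $(p_{ij}(y))$. Forming this combination of the equations \eqref{eq:transport} and \eqref{eq:second}, and using that $\Theta''$ is homogeneous of degree $-1$ in $w$, we find
\[\sum_iw_i\nabla_i\sigma=-\tfrac12\tr(\Pi\Theta'')\,\sigma,\qquad\Theta''\Pi\Theta''=\Theta''.\]
Hence $\Pi\Theta''$ is idempotent, and its trace is the rank of $\Theta''$. The map $(w,\lambda)\mapsto y$ dominates $O_F$, and its Jacobian has rank $e+\operatorname{rank}\Theta''$. So $\operatorname{rank}\Theta''=r-e$. Comparing with \eqref{eq:euler}, we obtain
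\[\alpha(m)=l+e+\frac{r-e}2=\frac{r+e}2+l.\]
Since $S_{-\beta}=S$, the same face $F$ and the same function $\alpha$ work for $-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
One direction is Proposition~\ref{prop:if}. Conversely, if $P$ is thin, then $S_\beta\ne\C^A$ for all $\beta$ by \eqref{eq:rank}. Now apply Proposition~\ref{prop:key}.
\end{proof}

\section{Large polytopes with small Hodge vectors}\label{sec:large}

Let $d\geq2$, let $\nu\in\Z^d$ be primitive, and let $\bar P$ be the projection of $P$ along $\nu$. We take $A=P\cap M$, and for $\bar P$ we use the image $\bar A$ of $A$. In the next two statements we assume that $\bar P$ is not thin, and we let $j$ be the smallest index with $\ell_j^*(\bar P)\ne0$. We call an interior point $\bar m$ of $\bar P$ \emph{good} if $\hgt\bar m\le j$ and the coset $\beta$ of $\bar m$ satisfies $S_\beta=\C^{\bar A}$.

\begin{prop}\label{prop:fibre}
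At most $\ell^*(P;1)$ interior points of $P$ project to a given good point $\bar m$.
\end{prop}

\begin{proof}
Choose a smooth projective toric variety $Y$ whose fan refines the normal fan of $P$ and on which $x^\nu$ extends to a morphism $Y\to\PP^1$. Put $W=\C^A$ and consider
\[Y\times W\xrightarrow{\ \pi_1\ }\PP^1\times W\xrightarrow{\ \pi_2\ }W.\]
The universal hypersurface $\mathcal Z\subset Y\times W$ is smooth. The right $D$-module $\mathcal N=\omega_{Y\times W}(*\mathcal Z)/\omega_{Y\times W}$ underlies the constant Hodge module of $\mathcal Z$. We index its Hodge filtration so that $\mathsf F_i\mathcal N$ consists of the forms with a pole of order at most $i$. For an interior point $m$ of height $i$, the form $\eta_m\wedge dc$ has no pole along the toric boundary. So it defines a global section of $\mathsf F_i\mathcal N$.

We use three results of Saito \cite{Sai88}. Direct images of polarizable Hodge modules under projective morphisms are strict. Their cohomology modules are again polarizable, and hence semisimple as $D$-modules. A Hodge module with strict support is determined by its generic variation of Hodge structure.

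The generic fibre of $H^0\pi_{1+}\mathcal N$ is $H^{d-2}(\tilde Z)$, where $\tilde Z$ is a smooth compactification of a generic hypersurface $\bar Z$ with support $\bar A$. Let $\cF$ be the quotient of $H^0\pi_{1+}\mathcal N$ with strict support $\PP^1\times W$ whose generic fibre is the image of $H^{d-2}(\tilde Z)$ in $PH^{d-2}(\bar Z)$. This image lies in $\mathsf W_{d-2}$, and $\mathsf F_i\cF$ is generically its step $\mathsf F^{d-1-i}$. By the choice of $j$, the sheaf $\mathsf F_{j-1}\cF$ vanishes generically. As $\cF$ has no sections with proper support, $\mathsf F_{j-1}\cF=0$. Therefore $\mathsf F_j\pi_{2+}\cF=R\pi_{2*}\mathsf F_j\cF$, and strictness shows that
\begin{equation}\label{eq:inj}
\pi_{2*}\mathsf F_j\cF\longrightarrow H^0\pi_{2+}\cF\quad\text{is injective.}
\end{equation}

Let $[\eta_m]$ be the section of $\cF$ defined by $\eta_m\wedge dc$. Let $v_m$ be its class in $H^0\pi_{2+}\cF$, which we view as a left $D$-module by means of $dc$. We claim that the $v_m$ satisfy \eqref{eq:gkz}. The first relation, and the second one for $\xi=\hgt$, already hold for the forms $\eta_m$. For $\xi\in(\Z^d)^*$, the form $\xi(m)\eta_m+\sum_a\xi(a)c_a\eta_{m+a}$ is the Lie derivative of $\eta_m$ along the corresponding invariant vector field on $Y$. This vector field descends to $\PP^1$. So the image of that form in $\cF$ is obtained from $[\eta_m]$ by applying a vector field on $\PP^1$, and it vanishes in $H^0\pi_{2+}\cF$. This proves the claim.

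The $v_m$ with $m\in\beta$ thus generate a semisimple quotient of $\cL^\circ_\beta$. By Lemma~\ref{lem:simple} and \eqref{eq:rank}, at most $\ell^*(P;1)$ of all the $v_m$ are linearly independent over $\C[c]$.

Now let $m,m+\nu,\dots,m+L\nu$ be the interior points above $\bar m$. The corresponding sections $(x^\nu)^i[\eta_m]$ lie in $\mathsf F_j\cF$. Generically, $[\eta_m]$ is a nonzero multiple of $\operatorname{Res}\eta_{\bar m}$. This class is nonzero, because $\omega_{\bar m}$ generates a module with full support and so is not torsion. Hence the $L+1$ sections are linearly independent over $\C[c]$. By \eqref{eq:inj}, so are $v_m,\dots,v_{m+L\nu}$.
\end{proof}

It remains to find a good point that is not too close to the boundary. We use a theorem of Pikhurko \cite{Pik}. Suppose that a lattice polytope $\Omega\subset\R^N$ has a point of $2\Z^N$ in its interior. Then it has such a point $p$ for which $p-\kappa^{-1}(\Omega-p)\subseteq\Omega$, where $\kappa$ depends only on $N$.

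\begin{lem}\label{lem:deep}
There are a constant $\kappa$, depending only on $d$, and a good point $\bar m$ such that $\bar m-\kappa^{-1}(z-\bar m)\in C_{\bar P}$ for all $z\in\bar P$.
\end{lem}

\begin{proof}
In this proof $M$, $\Lambda$ and Cayley functions refer to $\bar P$ and $\bar A$. Choose $\beta$ such that $t^j$ occurs in $\ell^*_\beta(\bar P)$. By Lemma~\ref{lem:window} for $\alpha=\hgt$, the coset $\beta$ contains an interior point $m_0$ of height at most $j$. By Proposition~\ref{prop:if}, for each Cayley function $\alpha$ there are a sign $\epsilon_\alpha$ and an interior point $m_\alpha\in\epsilon_\alpha\beta$ with $\alpha(m_\alpha)\le r(\alpha)/2$. There are fewer than $2^d$ Cayley functions.

Let $\Gamma$ be the lattice of all tuples $(m_0',(m'_\alpha))$ of points of $M$ with $m'_\alpha\equiv\epsilon_\alpha m'_0\pmod\Lambda$. For a large integer $H$ put
\[\Omega=\{z\in C_{\bar P}:\hgt z\le j+1\}\times\prod_\alpha\Big\{z\in C_{\bar P}:\alpha(z)\le\tfrac{r(\alpha)+1}2,\ \hgt z-\alpha(z)\le H\Big\}.\]
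Each factor has its vertices in $\frac12\Lambda$. So $\Omega$ is a lattice polytope for $\frac12\Gamma$, of dimension at most $d\,2^d$. The tuple $(m_0,(m_\alpha))$ is a point of $\Gamma$ in its interior.

Let $(\bar m,(m'_\alpha))\in\Gamma$ be the point provided by Pikhurko's theorem. Then $\bar m$ is an interior point of height at most $j$ with the required property. Let $\beta'$ be its coset. For every $\alpha$, the interior point $m'_\alpha\in\pm\beta'$ satisfies $\alpha(m'_\alpha)<(r(\alpha)+1)/2$. By Proposition~\ref{prop:key}, $S_{\beta'}=\C^{\bar A}$. So $\bar m$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A point is thin, so we may assume $d\ge2$. Put $c_d=(2\kappa+2)^d$ and $L=(\kappa+1)(\ell^*(P;1)+2)$. Then $\vol(P)>L^d$. By Blichfeldt's theorem, $P$ contains a translate of $[0,L\nu]$ for some primitive $\nu\in\Z^d$. Let $z\in\bar P$ be the image of this segment.

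Suppose that $\bar P$ is not thin, and take $\bar m$ from Lemma~\ref{lem:deep}. Then $\bar m=\frac1{\kappa+1}z+\frac\kappa{\kappa+1}z'$ with $z'\in C_{\bar P}$. By convexity, the fibre of $C_P$ over $\bar m$ has lattice length at least $\ell^*(P;1)+2$. So its relative interior contains more than $\ell^*(P;1)$ lattice points, all of which are interior points of $P$. This contradicts Proposition~\ref{prop:fibre}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Spanning polytopes}
For spanning polytopes we take $A=P\cap M$. The next lemma shows that every Cayley decomposition then has the shape considered in Theorem~\ref{thm:A}. In particular, for spanning polytopes the assumption that $Q$ is full-dimensional is no restriction.

\begin{lem}\label{lem:form}
Let $P$ be spanning and let $\alpha\ne\hgt$ be a Cayley function. Let $s$ be the minimum of $\alpha$ on the interior points. Then $P\cong F*Q$ for full-dimensional lattice polytopes $F\subset\R^n\times\R^k$ and $Q\subset\R^k\times\R^b$. The projection $T\subset\R^n$ of $F$ satisfies
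\[\codeg T=s,\qquad\codeg T-\deg T-k=2s-r(\alpha).\]
\end{lem}

\begin{proof}
Let $F$ and $Q$ be the faces on which $\alpha=1$ and $\alpha=0$. Let $M_F$ and $M_Q$ be the sets of lattice points in their linear spans. Since $P$ is spanning, $M=M_F+M_Q$. The lattice $M_F\cap M_Q\cong\Z^k$ is saturated and lies at height $0$. Choosing complements to it in $M_F$ and in $M_Q$ gives the required coordinates, and $r(\alpha)=n+k+1$.

The quotient map $M\to M/M_Q$ sends $C_P$ onto $C_T$, and $\alpha$ becomes the height. Interior points map to interior points. Conversely, any lift of an interior point of $T$ becomes interior after adding the vertices of $Q$ sufficiently often. So $\codeg T=s$, and $\codeg T-\deg T=2s-n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:span}]
(1) Degenerate twists are thin by Theorem~\ref{thm:A}. Conversely, if $P$ is thin, then Theorem~\ref{thm:B} gives a Cayley function with $2s>r(\alpha)$. If $\alpha=\hgt$, then $P$ is trivially thin. Otherwise Lemma~\ref{lem:form} exhibits $P$ as a degenerate twist.

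(2) There are only finitely many $d$-dimensional lattice polytopes of bounded volume \cite{LZ}. By Theorem~\ref{thm:C}, we may therefore assume that $P$ projects along a line onto a thin polytope $\bar P$, which is again spanning. Let $\bar\alpha$ be a Cayley function for $\bar P$ as in Theorem~\ref{thm:B}, and let $\alpha$ be its pullback. Then $2s\ge r(\bar\alpha)+1\ge r(\alpha)$.

If $\alpha=\hgt$, this says that $2\codeg P\ge d+1$. The Hodge vector would then have length at most one, by Lemma~\ref{lem:window}. So $\alpha\neq\hgt$, and $P$ is a twist by Lemma~\ref{lem:form}. The twisted polytope $R$ is a projection of $P$, hence spanning.
\end{proof}

\subsection{Thin polytopes in dimension four}
Borger, Kretschmer and Nill \cite{BKN} asked whether every spanning thin polytope is trivially thin or a free join. The answer is yes for $d\le3$ \cite{BKN} and no for $d\ge5$ \cite{KN}. The case $d=4$ is left open in \cite[Section~5.2]{KN}.

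\begin{cor}
A spanning thin polytope is trivially thin if it has lattice width at least two. If it has dimension four, then it is trivially thin or a free join.
\end{cor}

\begin{proof}
Suppose that $P$ is not trivially thin. By Corollary~\ref{cor:span} it is a degenerate twist $F*Q$, so it has lattice width one. Let $d=4$. If $k=0$, then $P$ is a free join. If $k\ge1$, then $\codeg T>k$ gives $\codeg T\geq2$. Hence $\codeg P\ge\codeg T+1\ge3$. So $\deg P\le2$, and $P$ is trivially thin after all.
\end{proof}

\subsection{The length of the Hodge vector}
The following was known for Gorenstein polytopes \cite[Proposition~6.9]{BKN}.

\begin{cor}
If $P$ is spanning and not thin, then $\ell^*(P;t)$ has degree $\deg P$. Hence the Hodge vector of $P$ has length $2\deg P-d$.
\end{cor}

\begin{proof}
By Propositions \ref{prop:if} and \ref{prop:key}, the module $\cH_0$ has full support. So $\operatorname{Res}\eta_m\ne0$ for an interior point $m$ of height $\codeg P$. By Theorem~\ref{thm:bat}, $\ell^*_i\ne0$ for some $i\le\codeg P$. Now use Lemma~\ref{lem:window} and the symmetry of $\ell^*$.
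\end{proof}

\subsection{Infinite families that are not generalized Lawrence twists}
In \cite[Section~5.6]{KN} two questions are posed. The first asks whether there are infinite families with a fixed Hodge vector other than free joins and generalized Lawrence twists. The second asks whether, in each dimension, only finitely many thin polytopes are neither trivially thin nor of these two types. The examples below show that the answers are yes and no, respectively.

A generalized Lawrence twist is in particular a Cayley polytope $P_1*\cdots*P_{l+1}$ with $l\geq1$ and $\dim(P_1+\dots+P_l)\le l$. We take $k=1$ and $Q=[0,N]\times R$, where $N\ge2$, and $R$ has dimension $b\geq1$ and lattice width at least two. An integral affine function with values in $\{0,1\}$ on the vertices of $F*Q$ is then constant on $Q$. So on $F$ it is pulled back from $T$. This determines all Cayley decompositions of $F*Q$. The volume grows with $N$, so each example below is an infinite family.

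\begin{ex}
Let $T=2\Delta_2$, which has codegree $2$ and degree $1$. Let $F=\conv(T\times\{0\},(0,0,1))$. Formula \eqref{eq:V} gives $V(F)=4-2-2+1=1$. So $F*Q$ has dimension $b+4$ and the same Hodge vector as $R$. Its only Cayley decomposition has the summands $F$ and $Q$. These have dimension at least two and share a direction. Thus $F*Q$ is neither a generalized Lawrence twist nor a free join.
\end{ex}

\begin{ex}
Keep $T=2\Delta_2$, and let $F=\conv((0,0,0),(2,0,0),(0,2,1))$ and $R=[0,2]^b$. The sum \eqref{eq:V} is empty, so $F*Q$ is thin of dimension $d=b+4$. Since $2F+Q$ has an interior lattice point, the degree is at least $d-2$. So $F*Q$ is not trivially thin. As before, it is not a generalized Lawrence twist. It is not a free join either, because the lattices parallel to $F$ and to $Q$ generate a sublattice of index two. This answers the second question in every dimension $d\ge5$.
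\end{ex}

\begin{ex}
For spanning examples, let $T$ be the free join of two copies of $2\Delta_2$, of codegree $4$ and degree $2$. Let $F=T\times[0,1]$ and $R=[0,2]^b$. This twist is degenerate, so $F*Q$ is thin of dimension $d=b+7$. Its codegree is at most $5$, so it is not trivially thin for $d\ge9$. Every Cayley decomposition coarsens the one into $Q$ and two copies of $2\Delta_2\times[0,1]$. For $d\geq9$ these three summands have dimension at least three, and they share a direction. So $F*Q$ is neither a generalized Lawrence twist nor a free join.
\end{ex}

\subsection{Final questions}
Our results leave three points open. For Hodge vectors of length one, Theorem~\ref{thm:C} provides a projection onto a thin polytope, but no reduction to a smaller polytope with a proportional Hodge vector. For non-spanning polytopes, Theorem~\ref{thm:B} is a criterion rather than a construction. Finally, the constant $c_d$ comes from Pikhurko's theorem in exponentially large dimension, and we have made no attempt to optimize it.

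\begin{question}\leavevmode
\begin{enumerate}
\item Is there a constructive description of the spanning polytopes with Hodge vector $(1)$?
\item The statement of Theorem~\ref{thm:B} is purely combinatorial. Does its ``only if'' part have a combinatorial proof?
\end{enumerate}
\end{question}

\end{document}
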